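\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A shorter route to long cycles in vertex transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023 DeVos showed that a connected vertex transitive graph on $n \ge 3$ vertices has a cycle of length at least $(1-o(1))n^{3/5}$. We simplify his argument so that it needs only averaging and one rerouting along two disjoint paths. The error term disappears, leaving the bound $n^{3/5}$ for every $n \ge 3$.
\end{abstract}

Lov\'asz asked whether every finite connected vertex transitive graph has a Hamiltonian path. Progress on this question is often measured by the length of the cycle one can guarantee in such a graph. Babai \cite{babai} obtained $\sqrt{3n}$ for graphs on $n \ge 3$ vertices, and the exponent $1/2$ stood until the following result.

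\begin{theorem}[DeVos \cite{devos}]
\label{old}
The longest cycles of a connected vertex transitive graph on $n \ge 3$ vertices have length at least $(1-o(1))n^{3/5}$.
\end{theorem}

The bound has since risen to $\Omega(n^{13/21})$ \cite{glsty}, $\Omega(n^{9/14})$ \cite{nstw}, $n^{2/3-o(1)}$ \cite{bcps}, $n^{1-o(1)}$ (see \cite{lm}) and finally $\Omega(n)$ \cite{linear}. These improvements take considerably more work, and the original proof of Theorem~\ref{old} is the simplest earlier one we know. It uses Menger's Theorem to separate two longest cycles with $k$ common vertices by $k^2+k$ vertices. It then quotes the fact that longest cycles in a 2-connected graph meet, derives two lower bounds from a counting lemma for group actions, and balances them over the unknown $k$.

Our proof is a simplification of that one, not an independent method. The plan of hitting all longest cycles by separating two of them belongs to DeVos. The rerouting step appears in his paper and in work on intersections of longest cycles (see \cite{cfg} and \cite[Proposition 2.2]{mz}). We make three changes.
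\begin{itemize}
\item We cut the two cycles at edges and treat their common vertices as paths of length zero. One rerouting then gives a separator of size $k^2$ and also proves that longest cycles meet.\footnote{The introduction of \cite{mz} quotes DeVos's separator bound in the form $k^2$.}
\item We find the separator one vertex at a time, so the general form of Menger's Theorem is not needed.
\item We choose the second cycle by averaging, so there is nothing to balance.
\end{itemize}

The averaging goes back to Babai. Suppose the longest cycles of a vertex transitive graph on $n$ vertices have length $t$, and pick one of them uniformly at random. All vertices are equally likely to lie on it, so each does with probability $t/n$. By linearity of expectation, for every set $S$ of vertices,
\begin{equation}
\label{avg}
\text{some longest cycle has at most $|S|\,t/n$ vertices in $S$.}
\end{equation}

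For subgraphs or vertex sets $A$ and $B$, an \emph{$A$--$B$ path} is a path that meets $A$ in exactly its first vertex and $B$ in exactly its last. A common vertex of $A$ and $B$ is such a path, and every connected subgraph meeting both $A$ and $B$ contains one. We use the following elementary fact, the two-path case of Menger's Theorem \cite[Theorem 3.3.1]{diestel}: \emph{if no two $A$--$B$ paths are vertex disjoint, then a set of at most one vertex hits them all.}\footnote{For completeness, here is the usual induction. Let $v_0 \dots v_m$ be an $A$--$B$ path, and suppose each $v_i$ is avoided by an $A$--$B$ path $R_i$. We find two disjoint paths from $A$ to $B_i = B \cup \{v_i,\dots,v_m\}$ for $i = 0, \dots, m$, starting with $v_0$ and $R_0$. Given two disjoint $A$--$B_{i-1}$ paths, extend the one ending at $v_{i-1}$, if any, to $v_i$. This works unless both now end at $v_i$, which is then their only common vertex. In that case, if $R_i$ misses both, it replaces one of them. Otherwise take the last vertex of $R_i$ on their union, and divert the path containing that vertex along the rest of $R_i$.}

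\begin{lemma}
\label{sep}
Let $k \ge 1$ be an integer, and let $A$ and $B$ be longest cycles of a graph with at most $k$ vertices in common. Then some set of at most $k^2$ vertices hits every $A$--$B$ path.
\end{lemma}

\begin{proof}
Orient $A$ and cut it at the edge entering each common vertex, or at any one edge if there is no common vertex. Do the same to $B$. Each cycle falls into at most $k$ disjoint paths, which we call \emph{arcs}, and only the first vertex of an arc can be a common vertex.

Fix an arc $H$ of $A$ and an arc $K$ of $B$. It suffices to hit the $A$--$B$ paths that start in $H$ and end in $K$ with at most one vertex. These are exactly the $A$--$B$ paths that remain when $V(A) \setminus V(H)$ and $V(B) \setminus V(K)$ are deleted. So by the fact above, we need only show that no two of them are disjoint.

Suppose two of them, $P$ and $P'$, are disjoint. Let $I \subseteq H$ be the path between their first vertices and $J \subseteq K$ the path between their last vertices. By symmetry, assume $J$ is at least as long as $I$. No interior vertex of $J$ is a common vertex, so $P \cup J \cup P'$ is a path with the same ends as $I$ and no other vertex on $A$. As $H$ contains at most one common vertex, $P$ and $P'$ do not both have length zero. Replacing $I$ by $P \cup J \cup P'$ therefore makes $A$ longer, a contradiction.
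\end{proof}

Theorem~\ref{old} now follows, without its error term.

\begin{theorem}
If $X$ is a connected vertex transitive graph on $n \ge 3$ vertices, then $X$ has a cycle of length at least $n^{3/5}$.
\end{theorem}

\begin{proof}
A vertex at maximum distance from a given one is not a cut-vertex, so by transitivity $X$ has no cut-vertex. In particular $X$ has a cycle. Any two longest cycles meet, since otherwise Lemma~\ref{sep} with $k=1$ would give a cut-vertex.

Let $A$ be a longest cycle and let $t$ be its length. By \eqref{avg}, some longest cycle $B$ meets $A$ in $k \le t^2/n$ vertices. Let $S$ be the set given by Lemma~\ref{sep}. Every longest cycle meets both $A$ and $B$, so it contains an $A$--$B$ path and hence a vertex of $S$. Using \eqref{avg} again,
\[
1 \;\le\; |S|\,\frac{t}{n} \;\le\; \left(\frac{t^2}{n}\right)^{2} \frac{t}{n} \;=\; \frac{t^5}{n^3}. \qedhere
\]
\end{proof}

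DeVos remarks that his constant can be improved, and the proof above gives one such improvement. The case $k=1$ of the lemma in fact shows that any two longest cycles of $X$ share at least two vertices. A longest cycle with any one vertex deleted is thus a path that still meets $A$ and $B$, and hence $S$. So every longest cycle has at least two vertices in $S$, and $t \ge (2n^3)^{1/5}$.

\end{document}
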